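\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Zero-free strips]{Zero-free strips and the problems of Gelfond and Gorin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how close to the real axis a polynomial of degree $n$ can vanish if
a power series coefficient of its logarithmic derivative stays bounded at every
real point. For each coefficient after the constant term, and for each $L^p$
norm with $p>1$, we find an asymptotic formula for the width of the resulting
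zero-free strip. No spacing of the zeros is assumed.

The linear coefficient gives a problem raised by Gelfond in 1966, for which the
known bounds differed by a factor $\sqrt{\log n}$. We show that the width is
asymptotic to $\kappa\log n/\sqrt n$ with $0.355<\kappa\le 0.375$, and we
evaluate the corresponding constants for real polynomials and for polynomials
with zeros in a half plane. The constant term gives Gorin's problem, where we
obtain the asymptotic formula $\frac{\pi}{2}\log\log n/\log n$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and setup}
A nonconstant polynomial without real zeros is, up to a constant factor, a product
\[
P(z)=\prod_{j=1}^m (z-\lambda_j),\qquad \Im\lambda_j\neq 0 .
\]
Let $\PP$ be the set of these products. We will also use the subset $\PP_\R$ of
polynomials with real coefficients and the subset $\PP_+$ of polynomials whose
zeros all lie in the upper half plane $\HH$. The letter $\CC$ stands for any one
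of these three classes. The \textbf{height} of $P$ is
$b(P)=\min_j|\Im\lambda_j|$.

About each real point $x$, the function $g=-P'/P$ has the expansion
\[
g(x+z)=\sum_{k=0}^\infty a_k(x)z^k,\qquad
a_k(x)=\sum_{j=1}^m\frac{1}{(\lambda_j-x)^{k+1}} .
\]
A zero at distance $b$ from the axis contributes a term of size $b^{-k-1}$ to
$a_k$ at the real point directly beneath it. So if $a_k$ is small on the whole
axis, then either the height is large or the other zeros cancel that term.

Bickel, Pascoe and Sargent \cite{BPS} built a method on this observation. They
impose positivity on the Hankel matrices
\[
A_N(x)=\big[a_{j+l-1}(x)\big]_{j,l=1}^N
\]
at every real point and deduce a zero-free strip about the axis. In their work,
cancellation is excluded by a lower bound on the spacing of the zeros. Here we
drop the spacing and ask exactly how much cancellation $n$ zeros can produce.

For $k\ge0$ and $1<p\le\infty$, define the \textbf{width}
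\[
b_n(k,p;\CC)=\inf\big\{b(P):\ P\in\CC,\ \deg P\le n,\ \|a_k\|_{p}\le1\big\},
\]
where $\|\cdot\|_p$ is the norm of $L^p(\R)$. Note that $|a_0|=|P'/P|$ and
$|a_1|=|(P'/P)'|$. Estimating $b_n(0,p;\PP)$ is known as \textbf{Gorin's
problem}, and estimating $b_n(1,\infty;\PP)$ is known as \textbf{Gelfond's
problem}.

\subsection{Main Results}
Each of our results is an asymptotic formula for a width. The first one solves
Gelfond's problem.

\begin{theorem}\label{thm:1}
For each class $\CC$ there is a constant $\kappa(\CC)$ such that
\[
b_n(1,\infty;\CC)\sim\kappa(\CC)\,\frac{\log n}{\sqrt n}\qquad(n\to\infty).
\]
These constants satisfy
\[
\kappa(\PP_+)=\frac38,\qquad
\kappa(\PP_\R)=\frac{\sqrt{\pi/8}}{\log(1+\sqrt2)}\approx0.711,\qquad
\frac{\kappa(\PP_\R)}{2}\le\kappa(\PP)\le\frac38 .
\]
\end{theorem}

The constants are computed in Section \ref{sec:const}, as Theorem
\ref{thm:const}. We identify $\kappa(\PP)$ through an extremal problem that does
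not involve $n$, but we do not have a closed form for it. The existence of the
limit is a special case of the next result, which is proved in a more explicit
form as Theorem \ref{thm:general}.

\begin{theorem}\label{thm:2}
Let $k\ge1$, $1<p\le\infty$ and $s=k-1/p$. There is a constant
$c=c(k,p,\CC)\in(0,\infty)$ such that
\[
b_n(k,p;\CC)\sim c\,n^{-s/(s+1)}\log n\qquad(n\to\infty).
\]
\end{theorem}

Gelfond's condition bounds the $1\times1$ matrix $A_1(x)$. If the operator norm
of $A_N(x)$ is at most $1$ for all real $x$, the strip becomes asymptotically
$N$ times as wide; see Theorem \ref{thm:hankel}. For $k=0$ the scale is
different, and we can evaluate the constant without restricting the class.

\begin{theorem}\label{thm:3}
Let $\CC$ be $\PP$ or $\PP_\R$. Then
\[
b_n(0,\infty;\CC)\sim\frac\pi2\,\frac{\log\log n}{\log n}\quad(n\to\infty),
\qquad
\inf_n b_n(0,p;\CC)\sim\frac\pi2\,\frac{\log p}{p}\quad(p\to\infty).
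\]
\end{theorem}

This is proved in Section \ref{sec:gorin}.

All of the proofs pass through one auxiliary quantity. Put
\[
F_+(z)=\sum_{\Im\lambda_j>0}\frac{i}{z-\bar\lambda_j},\qquad
U(x)=\Re F_+(x)=\sum_{\Im\lambda_j>0}\frac{\Im\lambda_j}{|x-\lambda_j|^2}.
\]
We call $U$ the \textbf{density} of $P$, since $\frac1\pi\int U$ counts the
zeros in $\HH$. We work beneath the lowest zero, as \cite{BPS} does, and
expose it with a test function that is bounded on the axis and changes
exponentially off it. The outcome is that a zero can be hidden only by a
logarithmically large density.

\begin{lemma}[Exponential test lemma]\label{lem:intro}
Let $R\ge4$ and $k\ge0$, and assume $p\ge2$ if $k=0$. Suppose that $P\in\PP$,
that $P(i)=0$, that $\varepsilon=\|a_k\|_p\le1$, and that
$|F_+^{(j)}(i)|\le1$ for $1\le j\le k$. Then
\[
2\Re F_+(i)\ge\Big(1-\frac2R\Big)\log\frac1\varepsilon-C,
\]
where $C$ depends only on $k$ and $R$.
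\end{lemma}

We prove this at the start of Section \ref{sec:main}, together with a converse:
wherever the density is that large, a zero can be inserted at negligible cost.
What remains is to find how large a density $n$ zeros can create while $a_k$
stays small.

Section \ref{sec:history} compares these theorems with earlier work. Section
\ref{sec:prelim} collects estimates for $F_+$, and the last three sections
contain the proofs.

\section{Connections to earlier work}\label{sec:history}

The logarithmic derivatives of polynomials are often called simple partial
fractions. We refer to \cite{DKC} for a survey, and to \cite{CD} for the history
of the two problems. The bounds quoted below are the best that we know of.

\subsection{Gorin's problem}
The question arose in Gorin's work on partially hypoelliptic equations
\cite{Gorin}. Lower bounds for $b_n(0,\infty;\PP)$ were given by Nikolaev
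\cite{Nikolaev}, Gelfond \cite{Gelfond} and Katsnelson \cite{Katsnelson}, the
last two of order $1/\log n$. Danchenko \cite{Danchenko} then found the true
order,
\[
b_n(0,\infty;\PP)\asymp\frac{\log\log n}{\log n},
\]
and showed that $\inf_n b_n(0,p;\PP)>0$ when $p$ is finite. Theorem \ref{thm:3}
supplies the constant in the first statement and the behavior for large $p$ in
the second.

\subsection{Gelfond's problem}
Gelfond \cite{Gelfond} proposed bounding the derivative of $P'/P$, and obtained
a lower bound that is exponentially small in $n$. For zeros in a half plane,
Danchenko \cite{Danchenko} proved that
$b_n(1,\infty;\PP_+)\asymp\log n/\sqrt n$. Together with a lower bound of
Chunaev and Danchenko \cite{CD} for unrestricted zeros, this left the gap
\[
\sqrt{\frac{\log n}{n}}\ \lesssim\ b_n(1,\infty;\PP)\ \lesssim\
\frac{\log n}{\sqrt n}.
\]
By Theorem \ref{thm:1}, the upper bound has the right order. In fact, allowing
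zeros on both sides of the axis narrows the strip by less than six percent.

\subsection{Sources of the method}
Our formulation of the problems follows \cite{BPS}. There the power sums
$a_k(x)$ are combined into sums $\sum_j q(1/(\lambda_j-x))^2$, the point $x$ is
placed beneath a zero of nearly least height, and $q$ is a Taylor polynomial of
the sine; see \cite[Lemmas 1.3 and 3.1]{BPS}. Two of our steps resemble this test. In Section
\ref{sec:const} we sum a test function over the zeros, and this gives the sharp
bounds for the density. In Lemma \ref{lem:intro} we apply an exponential test to
the product of the zero factors instead of to a sum. This uses the fact that
multiplicities are integers, which takes the place of spacing and produces the
logarithm.

The other tools are classical. Splitting the zeros by half planes and using the
associated Blaschke product are standard in this subject, as in
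\cite{Danchenko,CD}. Separating the two halves on the axis costs a logarithm in
the supremum norm. We avoid that loss by estimating one further derivative off
the axis and interpolating in the manner of Landau and Kolmogorov. Our way of
inserting a zero is a Frostman shift, localized by the reproducing kernel of a
model space.

\section{Positive functions associated to polynomials}\label{sec:prelim}

Throughout, $s=k-1/p$ and $P^*(z)=\overline{P(\bar z)}$. Write $P=P_+P_-$,
where the monic factors $P_+$ and $P_-$ carry the zeros above and below the
axis. Then $F_+=i(P_+^*)'/P_+^*$, and we set $F_-=iP_-'/P_-$. On the closed
upper half plane, both functions are analytic, have nonnegative real part, and
vanish at infinity. In particular $\Re F_+(i)\le\|U\|_\infty$. On the real axis,
\begin{equation}\label{eqn:g}
a_0=g=i\big(F_--\overline{F_+}\big).
\end{equation}

To \textbf{dilate} $P$ by $r>0$ is to multiply its zeros by $r$. This multiplies
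$b(P)$ by $r$, $\|U\|_\infty$ by $r^{-1}$, and $\|a_k\|_p$ by $r^{-s-1}$. Hence
$b_n^{s+1}$ is the infimum of $b(P)^{s+1}\|a_k\|_p$. By a translation, a
dilation and, if necessary, a change from $P$ to $P^*$, we can move a lowest
zero to $i$ without leaving the class. Conversely, $P(i)=0$ implies
$b(P)\le1$. Therefore
\begin{equation}\label{eqn:norm}
b_n(k,p;\CC)^{s+1}=\inf\big\{\|a_k\|_p:\ P\in\CC,\ \deg P\le n,\ P(i)=0\big\}.
\end{equation}

\begin{lemma}\label{lem:cauchy}
Let $\deg P\le n$ and $\varepsilon=\|a_k\|_p$. For $z=x+iy\in\HH$ and $j\ge0$,
\[
|F_+^{(j)}(z)|\le j!\,n\,y^{-j-1},\qquad
|F_+^{(k+1)}(z)|\le k!\,\varepsilon\,y^{-1-1/p}.
\]
\end{lemma}

\begin{proof}
The first bound holds term by term. By \eqref{eqn:g},
$k!\,\overline{a_k}=iF_+^{(k)}-i\overline{F_-^{(k)}}$ on $\R$. The last term
extends analytically to the lower half plane and decays there. So Cauchy's
formula gives
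\[
iF_+^{(k+1)}(z)=\frac{k!}{2\pi i}\int_\R\frac{\overline{a_k(t)}}{(t-z)^2}\,dt .
\]
The kernel $|t-z|^{-2}$ has integral $\pi/y$ and maximum $y^{-2}$. Its norm in
the space dual to $L^p$ is thus at most $\pi y^{-1-1/p}$, and H\"older's
inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:landau}
Let $k\ge1$, $\deg P\le n$ and $\varepsilon=\|a_k\|_p$.
\begin{enumerate}
\item[(a)] We have $\|U\|_\infty^{s+1}\le C\,n^s\varepsilon$, where $C$ depends
only on $k$ and $p$.
\item[(b)] If $\varepsilon\le n^{-s}(\log n)^{s+2}$ and $n$ is large in terms of
$k$ and $p$, then $|F_+^{(j)}(i)|\le1$ for $1\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le j\le k$ and $0\le y<Y$. Expand $F_+^{(j)}$ about $x+iY$ to degree
$k-j$, with the integral form of the remainder along the vertical segment.
Lemma \ref{lem:cauchy} gives
\[
|F_+^{(j)}(x+iy)|\le C_k\Big(nY^{-j-1}+\varepsilon\int_y^Y t^{s-j-1}\,dt\Big).
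\]
For (a), take $j=y=0$ and $Y=(n/\varepsilon)^{1/(s+1)}$. The integral converges
because $s>0$. For (b), take $x=0$, $y=1$ and $Y=n$. When $j\ge1$, the right
side is at most $C_k\big(n^{-1}+\varepsilon\max(1,n^{s-1})\log n\big)$, which
tends to $0$.
\end{proof}

For $k\ge1$, define
\begin{equation}\label{eqn:mu}
\mu(k,p;\CC)=\inf\Big\{\frac{(\deg P)^s\,\|a_k\|_p}{\|U\|_\infty^{s+1}}:\
P\in\CC,\ P_+\neq1\Big\}.
\end{equation}
This number is positive by Lemma \ref{lem:landau}(a). The quotient does not
change when $P$ is translated, dilated or raised to a power.

\section{Hidden zeros}\label{sec:main}

We first prove the exponential test lemma.

\begin{proof}[Proof of Lemma \ref{lem:intro}]
In this proof all constants depend only on $k$ and $R$. Put $Q=P_+^*$ and
$\omega=\Re F_+(i)$. The zeros of $Q$ lie below the axis and include $-i$. So
$Q$ has an analytic logarithm $L$ on the closed upper half plane, and
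$L'=-iF_+$. Let $T$ be the Taylor polynomial of $L$ at $i$ of degree $k+1$, and
consider the entire function $G=Qe^{-T}$.

Suppose that $|z|\le R$ and $\Im z\ge0$. The point $i+t(z-i)$ has imaginary part
at least $1-t$ for $0\le t\le1$. By Lemma \ref{lem:cauchy} and Taylor's formula,
\[
|L(z)-T(z)|\le (R+1)^{k+2}\,\varepsilon\int_0^1(1-t)^{s}\,dt
\le2(R+1)^{k+2}\varepsilon,
\]
since $s\ge-1/2$. Thus $|G-1|\le C\varepsilon$ on the closed upper half disk.

Next let $z=x-iy$ with $y\ge0$ and $|z|\le R$. The hypothesis on the derivatives
of $F_+$ shows that $T(\zeta)=L(i)-iF_+(i)(\zeta-i)+O(1)$ for $|\zeta|\le R$.
Hence $\Re T(\bar z)-\Re T(z)=2\omega y+O(1)$. Also $|Q(z)|\le|Q(\bar z)|$,
because the zeros of $Q$ lie below the axis. It follows that
\[
|G(z)|\le|G(\bar z)|\,e^{\Re T(\bar z)-\Re T(z)}\le Ce^{2\omega y}.
\]

Now we test against an exponential. The function
\[
H(z)=\big(G(z)-1\big)e^{-2i\omega z}
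\]
is bounded by $C$ on the lower half disk and by $C\varepsilon$ on its diameter.
Seen from $-i$, the semicircle has harmonic measure
$\frac4\pi\arctan\frac1R\le\frac2R$. Since $G(-i)=0$, the two constants theorem
yields
\[
e^{-2\omega}=|H(-i)|\le C\varepsilon^{1-2/R}. \qedhere
\]
\end{proof}

The next lemma shows that the factor $2$ in the test is correct.

\begin{lemma}\label{lem:plant}
Let $P\in\CC$ have height $b\ge1$, and suppose that
\[
\eta_0:=\exp\big(-2U(0)(1+1/b)^{-2}\big)\le\tfrac18 .
\]
Then there is a polynomial $\widetilde P\in\CC$ of the same degree, with
$\widetilde P(i)=0$, whose coefficients $\tilde a_k$ satisfy
\[
|\tilde a_k(x)-a_k(x)|\le C_k\,\frac{\eta_0\,(1+\|U\|_\infty)^{k+1}}{|x+i|}
\qquad(x\in\R,\ k\ge0).
\]
\end{lemma}

\begin{proof}
Let $\Theta=P_+/P_+^*$ and $\eta=\Theta(i)$. For each zero $\lambda\in\HH$,
\[
\Big|\frac{i-\lambda}{i-\bar\lambda}\Big|^2
=1-\frac{4\Im\lambda}{|i-\bar\lambda|^2}
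\le\exp\Big(-\frac{4\Im\lambda}{(1+1/b)^2|\lambda|^2}\Big),
\]
so $|\eta|\le\eta_0$. Define
\[
v(z)=\frac{2i\eta}{1-|\eta|^2}\cdot\frac{1/\Theta(z)-\bar\eta}{z+i},
\qquad \widetilde P_+=P_+\cdot(1-v).
\]
The polynomial $P_+^*-\bar\eta P_+$ vanishes at $-i$. Hence $\widetilde P_+$ is
a monic polynomial of the same degree as $P_+$, and substitution shows that
$\widetilde P_+(i)=0$. The function $v$ is analytic on the closed lower half
plane and vanishes at infinity. On $\R$ we have $|\Theta|=1$, so
$|v|\le2|\eta|/(1-|\eta|)<1/2$. By the maximum principle, all zeros of
$\widetilde P_+$ lie in $\HH$.

On $\R$ we have $(1/\Theta)'=-2iU/\Theta$. Since $b\ge1$, we also have
\[
|U^{(l)}(x)|\le l!\sum_{\Im\lambda_j>0}|x-\lambda_j|^{-2}\le l!\,U(x)
\qquad(l\ge1).
\]
Writing $M=1+\|U\|_\infty$, we obtain $|v^{(l)}(x)|\le C_l\eta_0M^l/|x+i|$ for
all $l\ge0$. The chain rule then bounds the derivative of order $k+1$ of
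$\log(1-v)$ by $C_k\eta_0M^{k+1}/|x+i|$. This derivative is $-k!$ times the
change in $a_k$ caused by replacing $P_+$ with $\widetilde P_+$. We take
$\widetilde P=\widetilde P_+P_-$, except that for the class $\PP_\R$ we take
$\widetilde P=\widetilde P_+\widetilde P_+^*$, which at most doubles the change.
\end{proof}

We can now prove Theorem \ref{thm:2}.

\begin{theorem}\label{thm:general}
Let $k\ge1$, $1<p\le\infty$ and $\mu=\mu(k,p;\CC)$. Then
\[
b_n(k,p;\CC)\sim\frac s2\,\mu^{1/(s+1)}\,n^{-s/(s+1)}\log n .
\]
\end{theorem}

\begin{proof}
We show that the infimum in \eqref{eqn:norm} is asymptotic to
$\mu\,(\frac s2\log n)^{s+1}n^{-s}$.

\medskip\noindent\textbf{Step 1:} The lower bound.

\medskip\noindent
Let $P\in\CC$ satisfy $\deg P\le n$ and $P(i)=0$, and put
$\varepsilon=\|a_k\|_p$. We may assume that
$\varepsilon\le n^{-s}(\log n)^{s+2}$, as otherwise the bound holds for large
$n$. Fix $R\ge4$. By Lemma \ref{lem:landau}(b), the test lemma applies once $n$
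is large, and it gives
\[
\|U\|_\infty\ge\Re F_+(i)\ge\Big(1-\frac3R\Big)\frac s2\log n .
\]
By \eqref{eqn:mu}, $\varepsilon\ge\mu\|U\|_\infty^{s+1}n^{-s}$. Since $R$ is
arbitrary, the lower bound follows.

\medskip\noindent\textbf{Step 2:} The upper bound.

\medskip\noindent
Fix $\theta>0$ and choose $Q\in\CC$ whose quotient in \eqref{eqn:mu} is at most
$(1+\theta)\mu$. Translate $Q$ so that its density is largest at $0$. Given
$\omega\asymp\log n$, let $P$ be the dilate of $Q^{\lfloor n/\deg Q\rfloor}$ for
which $U(0)=\|U\|_\infty=\omega$. The dilation factor has order $n/\log n$.
Consequently $b(P)\to\infty$, and
\begin{equation}\label{eqn:model}
\begin{gathered}
\|a_k\|_p\le(1+\theta+o(1))\,\mu\,\omega^{s+1}n^{-s},\\
\|a_l\|_\infty=O\big(n^{-l}(\log n)^{l+1}\big)\quad\text{for each fixed } l.
\end{gathered}
\end{equation}
Take $\omega=(1+\theta)\frac s2\log n$ and apply Lemma \ref{lem:plant}. Then
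$\eta_0=n^{-(1+\theta)s+o(1)}$. As $1/(x+i)\in L^p$, inserting the zero at $i$
changes $\|a_k\|_p$ by $o(n^{-s})$. Letting $\theta\to0$ gives the upper bound.
\end{proof}

In particular, the limit in Theorem \ref{thm:1} exists, and
\begin{equation}\label{eqn:kappa}
\kappa(\CC)=\tfrac12\sqrt{\mu(1,\infty;\CC)} .
\end{equation}
The same two lemmas handle the Hankel matrices. Below, $\|A_N(x)\|$ is the
operator norm.

\begin{theorem}\label{thm:hankel}
For fixed $N\ge1$ and $n\to\infty$,
\[
\inf\Big\{b(P):\ P\in\CC,\ \deg P\le n,\ \sup_{x\in\R}\|A_N(x)\|\le1\Big\}
\sim N\kappa(\CC)\,\frac{\log n}{\sqrt n}.
\]
\end{theorem}

\begin{proof}
Write $\mu=\mu(1,\infty;\CC)$. Let $P$ be admissible, with height $b$. For the
lower bound we may assume that $b\le n^{-1/2}(\log n)^{3/2}$. After a lowest
zero is moved to $i$, we have $\|a_l\|_\infty\le b^{l+1}$ for $1\le l\le2N-1$.
For large $n$, Lemma \ref{lem:landau}(b) with $k=1$ gives $|F_+'(i)|\le1$, and
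Lemma \ref{lem:cauchy} gives $|F_+^{(l+1)}(i)|\le l!\,b^{l+1}\le1$ for these
$l$. The test lemma with $k=2N-1$ now shows that
$2\|U\|_\infty\ge(N-o(1))\log n$. Therefore
\[
b^2\ge\|a_1\|_\infty\ge\frac{\mu\|U\|_\infty^2}{n}
\ge(1-o(1))\,\frac{\mu N^2\log^2n}{4n}.
\]

For the upper bound, use the polynomial from Step 2 above with $k=1$,
$p=\infty$ and $\omega=(1+\theta)\frac N2\log n$. Inserting a zero at $i$
changes each entry of $A_N$ by at most $n^{-(1+\theta)N+o(1)}$. Then dilate by
$b=(1+\theta)\omega\sqrt{\mu/n}$, which divides $\|a_l\|_\infty$ by $b^{l+1}$.
By \eqref{eqn:model}, the entry $a_1$ is now bounded by
$(1+\theta)^{-1}+o(1)$, and every other entry tends to $0$ uniformly. So the
polynomial is admissible for large $n$, and it vanishes at $ib$. Let
$\theta\to0$.
\end{proof}

\section{The constant in Gelfond's problem}\label{sec:const}

Throughout this section $k=1$ and $p=\infty$. We bound the density by averaging
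$a_1(x)$ against a weight, which amounts to summing a test function over the
zeros. For $\varphi\in L^2(-1,1)$, write
\[
\Phi(\zeta)=\int_{-1}^1\frac{\varphi(x)}{\zeta-x}\,dx,
\]
and let $h$ be the boundary function of $\Re\Phi$ on $\R$, taken from above.

\begin{lemma}\label{lem:test}
Let $A>0$, and suppose that $Ax+h(x)-\frac\pi2\sgn x$ agrees almost everywhere
with a nondecreasing function. Then every $P\in\PP_+$ of degree $m$ satisfies
\[
\|U\|_\infty^2\le4A\|\varphi\|_1\,m\,\|a_1\|_\infty .
\]
If $\varphi$ is real, then the same bound holds for every $P\in\PP$, with $U$
replaced by $\Re(F_++F_-)$.
\end{lemma}

\begin{proof}
Since $\Phi$ lies in the Hardy space $H^2(\HH)$, its real part is the Poisson
integral of $h$. Take Poisson integrals of the difference quotients of the given
nondecreasing function and pass to the limit. This gives
\[
\frac{\Im\zeta}{|\zeta|^2}\le A+\Re\Phi'(\zeta)
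=A-\Re\int_{-1}^1\frac{\varphi(x)}{(\zeta-x)^2}\,dx\qquad(\zeta\in\HH).
\]
Summing over the zeros of $P\in\PP_+$, we get
$U(0)\le Am+\|\varphi\|_1\|a_1\|_\infty$. Applied to translates and dilates of
$P$, this says that $\|U\|_\infty\le Amr+\|\varphi\|_1\|a_1\|_\infty/r$ for all
$r>0$. Now minimize over $r$. If $\varphi$ is real, then the displayed
inequality also holds below the axis, with $|\Im\zeta|$ on the left. In that
case we may sum over all zeros of any $P\in\PP$.
\end{proof}

By \eqref{eqn:kappa}, the next theorem completes the proof of Theorem
\ref{thm:1}.

\begin{theorem}\label{thm:const}
Put $A_0=\sqrt2\log(1+\sqrt2)$. Then
\[
\mu(1,\infty;\PP_+)=\frac9{16},\qquad
\mu(1,\infty;\PP_\R)=\frac{\pi}{A_0^2},\qquad
\frac{\pi}{4A_0^2}\le\mu(1,\infty;\PP)\le\frac9{16}.
\]
\end{theorem}

\begin{proof}
For $\zeta\notin[-1,1]$, write $\zeta=\frac12(w+w^{-1})$ with $|w|<1$. As
$\zeta$ approaches $x=\cos t$ from above, where $0<t<\pi$, the point $w$
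approaches $e^{-it}$. We use the classical formula
\begin{equation}\label{eqn:cheb}
\frac1\pi\int_{-1}^1\frac{\sin jt}{\zeta-x}\,dx=w^j\qquad(j\ge1),
\end{equation}
and the fact that $\Re\arctan(e^{-it})=\frac\pi4\sgn x$.

\medskip\noindent\textbf{Step 1:} The lower bounds for $\PP$ and $\PP_\R$.

\medskip\noindent
Take
\[
\pi\varphi=\artanh(\sin t)-A_0\sin t
=2\sum_{l\ge0}\frac{(-1)^l\sin(2l+1)t}{2l+1}-A_0\sin t .
\]
By \eqref{eqn:cheb}, $\Phi=2\arctan w-A_0w$. Thus
$h(x)=\frac\pi2\sgn x-A_0x$ on $(-1,1)$, and $h$ is continuous at $\pm1$. For
$|x|>1$,
\[
A_0+h'(x)=\frac{A_0x^2-1}{|x|\sqrt{x^2-1}}>0,
\]
since $A_0>1$. So Lemma \ref{lem:test} applies with $A=A_0$.

The function $u^{-1}\artanh u$ increases on $(0,1)$ and equals $A_0$ at
$u=1/\sqrt2$. Hence $\varphi$ has the sign $\sigma=-\sgn\cos2t$. A primitive of
$\sin t\,\artanh(\sin t)$ is $t-\cos t\,\artanh(\sin t)$, so
\[
\int_0^\pi\sigma\sin t\,\artanh(\sin t)\,dt=2A_0,\qquad
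\int_0^\pi\sigma\sin^2t\,dt=1 .
\]
Therefore $\|\varphi\|_1=A_0/\pi$, and
\[
\|\Re(F_++F_-)\|_\infty^2\le\frac{4A_0^2}{\pi}\,m\,\|a_1\|_\infty .
\]
We always have $\Re(F_++F_-)\ge U$, and for real $P$ we have
$\Re(F_++F_-)=2U$. This proves both lower bounds.

\medskip\noindent\textbf{Step 2:} The lower bound for $\PP_+$.

\medskip\noindent
Let $e_{2l+1}=2(-1)^l/(2l+3)$ for $l\ge0$, and let sums over $j$ run through the
odd positive integers. Define
\[
q(t)=\sum_j e_j\sin jt
=2\sin t\int_0^1\frac{r^2(1-r^2)}{|1+r^2e^{2it}|^2}\,dr\ge0,
\qquad \pi\varphi=-q(t)e^{-2it}.
\]
Then $\|\varphi\|_1=\frac1\pi\int_0^\pi q\sin t\,dt=e_1/2=1/3$. We have
\[
\pi\Re\varphi=-\frac12\sum_je_j\big(\sin(j+2)t+\sin(j-2)t\big).
\]
By \eqref{eqn:cheb}, the Cauchy transform of $\Re\varphi$ is
\begin{align*}
D(w)&=-\frac12\sum_je_jw^{j+2}+\frac{e_1w}{2}-\frac12\sum_{j\ge3}e_jw^{j-2}\\
&=\arctan w-\frac{2w}3+\int_0^1\frac{r^4w}{1+r^2w^2}\,dr .
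\end{align*}
The imaginary part of $\varphi$ contributes $\pi\Im\varphi=q\sin2t$ to $h$ on
$(-1,1)$, and nothing elsewhere. So on $(-1,1)$,
\[
h=\Re D(e^{-it})+q\sin2t=e_1\cos t-\sum_je_j\cos(j+2)t
=\frac\pi2\sgn x-\frac43x .
\]
For $|x|>1$ we have $h=D(w)$. This is odd in $x$, and
$D(1)=\frac\pi2-\frac43$, so $h$ is continuous at $\pm1$. For real $w$ with
$|w|<1$,
\begin{align*}
D'(w)&=\frac1{1+w^2}-\frac23+\int_0^1\frac{r^4(1-r^2w^2)}{(1+r^2w^2)^2}\,dr\\
&\le\Big(1-\frac{w^2}2\Big)-\frac23+\Big(\frac15-\frac{w^2}7\Big)
\le\frac8{15}(1-w^2).
\end{align*}
Since $dw/dx=-2w^2/(1-w^2)$, it follows that $h'\ge-16/15$ for $|x|>1$. Thus
Lemma \ref{lem:test} applies with $A=4/3$, and it gives
$\|U\|_\infty^2\le\frac{16}9m\|a_1\|_\infty$.

\medskip\noindent\textbf{Step 3:} The upper bounds.

\medskip\noindent
Define $E_1$ and $E_2$ on $\HH$ by $E_1(\infty)=E_2(\infty)=0$ and
\[
E_1'=-iw^2,\qquad E_2'=-\frac{4i}{\pi}\arctan(w^2).
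\]
Both functions are continuous up to the axis. In $\HH$ we have $|E_1'|\le1$ and
$|\Im E_2'|\le1$. For $\nu=1,2$, the function $\Re E_\nu'$ vanishes on
$\R\setminus[-1,1]$ and has the sign of $-x$ on $(-1,1)$. Hence $\Re E_\nu$ is
nonnegative on $\R$ and is supported in $[-1,1]$. Consequently
\[
E_\nu(z)=\int_{-1}^1\frac{i}{z-u}\,d\tau_\nu(u)
\]
for a positive measure $\tau_\nu$. Since $w\sim1/(2z)$ at infinity, the total
masses are $m_1=1/4$ and $m_2=1/\pi$. On the imaginary axis, $z=iy$ corresponds
to $w=-ir$ with $y=\frac12(r^{-1}-r)$. Integrating along this axis gives
\begin{gather*}
E_1(0)=\frac12\int_0^1(1+r^2)\,dr=\frac23,\\
E_2(0)=\frac2\pi\int_0^1(1+r^{-2})\arctan(r^2)\,dr
=\frac4\pi\int_0^1\frac{1-r^2}{1+r^4}\,dr=\frac{2A_0}\pi .
\end{gather*}

Fix $\delta>0$. Choose points $u_1,\dots,u_M\in[-1,1]$ so that
$\frac{m_\nu}M\sum_j\delta_{u_j}$ converges weakly to $\tau_\nu$ as
$M\to\infty$, and let $P_+$ have the zeros $u_j+i\delta$. Then
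$\frac{m_\nu}MF_+$ converges to $E_\nu(\cdot+i\delta)$ uniformly on $\R$, and
the same holds for the first derivatives.

For $\nu=1$ take $P=P_+$, so that $|a_1|=|F_+'|$. Letting $M\to\infty$ and then
$\delta\to0$ in \eqref{eqn:mu}, we obtain
\[
\mu(1,\infty;\PP)\le\mu(1,\infty;\PP_+)\le\frac{m_1}{E_1(0)^2}=\frac9{16}.
\]
For $\nu=2$ take $P=P_+P_+^*$, so that $\deg P=2M$ and $a_1=-2\Im F_+'$. The
same limits give
\[
\mu(1,\infty;\PP_\R)\le\frac{4m_2}{E_2(0)^2}=\frac{\pi}{A_0^2}. \qedhere
\]
\end{proof}

\section{Bounded logarithmic derivatives}\label{sec:gorin}

We turn to $k=0$. Put $F=F_++F_-$. By \eqref{eqn:g},
\[
\Re a_0=-\Im F,\qquad \Im a_0=\Re F_--\Re F_+\qquad\text{on }\R .
\]
So the zeros above and below the axis must have nearly the same density. For
the second part of Theorem \ref{thm:3}, we use Pichorides' theorem
\cite{Pichorides} that the Hilbert transform has norm $\cot\frac\pi{2p}$ on
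$L^p(\R)$ when $2\le p<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:3}]
It suffices to prove the lower bounds for $\PP$ and the upper bounds for
$\PP_\R$. We estimate the infimum in \eqref{eqn:norm}. The exponent $s+1=1-1/p$
there does not affect the second formula, because $(p^{-1}\log p)^{1/(p-1)}\to1$.

\medskip\noindent\textbf{Step 1:} The lower bounds.

\medskip\noindent
Let $P(i)=0$, $p\ge2$ and $\varepsilon=\|a_0\|_p\le1$. The Poisson kernel at $i$
has norm at most $1$ in every Lebesgue space, so
$|\Re F_+(i)-\Re F_-(i)|\le\varepsilon$. The test lemma now gives
\begin{equation}\label{eqn:gorin}
\Re F(i)\ge\Big(1-\frac2R\Big)\log\frac1\varepsilon-C,
\end{equation}
where $C$ depends only on $R$.

Suppose first that $p=\infty$ and $\deg P\le n$. The $x$-derivative of the
Poisson kernel at height $y$ has $L^1$ norm $2/(\pi y)$, and
$|\Im F|\le\varepsilon$ on $\R$. By the Cauchy--Riemann equations,
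$|\frac{d}{dy}\Re F(iy)|\le2\varepsilon/(\pi y)$. Since $|F(in)|\le1$, we get
\[
\Re F(i)\le1+\frac{2\varepsilon}\pi\log n .
\]
We may assume that $\varepsilon\le2\log\log n/\log n$. Then
$\log(1/\varepsilon)\ge(1-o(1))\log\log n$. As $R$ is arbitrary,
\eqref{eqn:gorin} yields
$\varepsilon\ge(\frac\pi2-o(1))\log\log n/\log n$.

For finite $p$, Pichorides' theorem gives
\[
\Re F(i)\le\|\Re F\|_p\le\cot\Big(\frac\pi{2p}\Big)\|\Im F\|_p
\le\frac{2p\varepsilon}\pi .
\]
We may assume that $\varepsilon\le2p^{-1}\log p$. Then \eqref{eqn:gorin} yields
$\varepsilon\ge(\frac\pi2-o(1))p^{-1}\log p$, uniformly in the degree.

\medskip\noindent\textbf{Step 2:} The upper bound for $p=\infty$.

\medskip\noindent
Fix $\theta>0$, put $M=\lfloor n/2\rfloor$, and let $P$ have the zeros $\pm irj$
for $1\le j\le M$. Then
\[
|a_0(x)|=\sum_{j=1}^M\frac{2|x|}{x^2+r^2j^2}\le\frac\pi r,\qquad
\|U\|_\infty=U(0)=\frac1r\sum_{j=1}^M\frac1j .
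\]
Choose $r$ so that $U(0)=\frac{1+\theta}2\log\log n$. Then $b(P)=r\to\infty$ and
\[
\frac\pi r\sim(1+\theta)\,\frac\pi2\,\frac{\log\log n}{\log n}.
\]
By Lemma \ref{lem:plant}, inserting a zero at $i$ changes $\|a_0\|_\infty$ by at
most $(\log n)^{-1-\theta+o(1)}$. Let $\theta\to0$.

\medskip\noindent\textbf{Step 3:} The upper bound for large finite $p$.

\medskip\noindent
Fix $\theta>0$ and put $\gamma=(1+\theta)/p$. Let $Q$ have the zeros
$\pm ij^{1+\gamma}$ for $1\le j\le M$, where $M$ is so large that
\[
\frac1\gamma\le\sum_{j=1}^Mj^{-1-\gamma}\le\frac1\gamma+1 .
\]
This sum is the maximum of the density of $Q$, attained at $0$. Comparison with
integrals shows that the coefficient $a_0$ of $Q$ satisfies $|a_0|\le\pi$ and
\[
|a_0(x)|\le\int_0^\infty\frac{2|x|\,du}{x^2+u^{2+2\gamma}}
=(\pi+o(1))\,|x|^{-\gamma/(1+\gamma)}
\]
as $p\to\infty$, uniformly in $x\ne0$. Since $p\gamma/(1+\gamma)\to1+\theta>1$,
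we conclude that $\|a_0\|_p\le\pi+o(1)$.

Let $P$ be the dilate of $Q$ with $U(0)=\frac{1+\theta}2\log p$. The dilation
factor satisfies $r\sim2p/((1+\theta)^2\log p)$. So $b(P)=r\to\infty$ and
$r^{1/p}\to1$, and for $P$ we have
\[
\|a_0\|_p\le(\pi+o(1))\,r^{-1+1/p}
=\big((1+\theta)^2+o(1)\big)\frac\pi2\,\frac{\log p}p .
\]
The norms $\|1/(x+i)\|_p$ are bounded for $p\ge2$. By Lemma \ref{lem:plant},
inserting a zero at $i$ changes $\|a_0\|_p$ by at most $p^{-1-\theta+o(1)}$.
Letting $\theta\to0$ completes the proof.
\end{proof}

\end{document}
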